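\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\phi{\varphi}

\begin{document}

\title{Supermodular Measures on Linear Classes of Convex Bodies\\
\large Rigidity and the Role of Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi, Langharst, Madiman and Zvavitch proved that a Radon measure which is
supermodular for Minkowski addition over all convex bodies is a multiple of the
Lebesgue measure. We determine exactly which linearly invariant classes of
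convex bodies in $\R^n$, $n\ge2$, have this rigidity. If the class contains a
single body that is not origin-symmetric, then every supermodular measure is a
multiple of the Lebesgue measure, up to an atom at the origin. If it does not,
rigidity fails: for instance, $|x|^p\,dx$ is supermodular over symmetric bodies
for all $p>0$ and in all dimensions. In the plane we complete the
classification, showing that supermodularity over symmetric bodies is equivalent
to a reverse Anderson inequality. We also characterize convex densities by a
weaker form of supermodularity, and disprove a conjecture of the same authors on
weighted surface area.
\end{abstract}
\tableofcontents

\section{Introduction}

A \emph{convex body} is a compact, convex subset of $\R^n$ with non-empty
interior, and a set $K$ is \emph{symmetric} if $K=-K$. We write $\lambda_n$ for
the Lebesgue measure, $\delta_0$ for the Dirac mass at the origin and $B_2^n$ for
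the Euclidean unit ball. A Radon measure $\mu$ is \emph{supermodular} over a
family $\C$ of compact, convex sets if
\begin{equation}\label{eq:sup}
\mu(A+B+C)+\mu(A)\ \ge\ \mu(A+B)+\mu(A+C)
\end{equation}
for all $A,B,C\in\C$. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ}
showed that $\lambda_n$ is supermodular over all compact, convex sets. The
converse is due to Fradelizi, Langharst, Madiman and Zvavitch
\cite[Theorem 3.2]{II}: the only Radon measures that are supermodular over all
convex bodies are the multiples of $\lambda_n$. Saracco and Stefani \cite{SS}
obtained a related characterization through the monotonicity of weighted
perimeter.

The proofs of the converse and of its variants in \cite{II} move a small body to
an arbitrary point of $\R^n$. They therefore do not apply to classes attached to
the origin, such as the bodies containing the origin or the symmetric bodies,
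although these are the usual setting for Brunn-Minkowski inequalities for
measures. For symmetric bodies, \cite{II} settles the one-dimensional case and
shows that the Gaussian measure is not supermodular; see \cite{LZ} for further
negative results on log-concave measures in the plane. On the positive side,
Alesker \cite{Ale} proved that $\int_{\sum t_iK_i}|x|^2dx$ is a polynomial with
non-negative coefficients when the $K_i$ are symmetric \emph{planar} bodies, so
that $|x|^2dx$ is supermodular over that class. His proof uses that such bodies
are zonoids, i.e.\ limits of sums of segments. We are not aware of an earlier
non-constant even density with this property for $n\ge3$.

We treat all classes that share the linear invariance of the problem.

\begin{defn}
A \emph{linear class} is a non-empty family of convex bodies in $\R^n$ that is
closed under Minkowski addition and under invertible linear maps.
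\end{defn}

Our main result is that any departure from symmetry forces rigidity.

\begin{thm}\label{t:rigid}
Let $n\ge2$ and let $\C$ be a linear class containing a body that is not
symmetric. A Radon measure $\mu$ is supermodular over $\C$ if and only if
\[
\mu=a\lambda_n+b\,\delta_0,\qquad a,b\ge0,
\]
where $b=0$ unless every member of $\C$ contains the origin. For the ``only if''
part, it suffices to assume \eqref{eq:sup} for $B=C$.
\end{thm}

The class of all convex bodies gives back \cite[Theorem 3.2]{II} for $n\ge2$.
The theorem also covers the bodies containing the origin and, for any $\tau>1$,
the bodies with $-K\subset\tau K$. The assumption $n\ge2$ is needed, since
$|x|\,dx$ is supermodular over the intervals containing $0$. The next result
shows that the assumption on $\C$ is needed as well.

\begin{thm}\label{t:slab}
Let $n\ge 2$, let $m$ be a Borel measure on $\R^n$, and suppose that
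\[
\phi(x)=m\big(\{\xi\in\R^n:\ |\ip{x}{\xi}|>1\}\big)
\]
is locally integrable. Then $\phi(x)\,dx$ is supermodular over all symmetric
convex bodies. In particular, this holds for $|x|^p\,dx$ for every $p>0$.
\end{thm}

Thus \emph{a linear class is rigid in the sense of Theorem~\ref{t:rigid} if and
only if it contains a non-symmetric body.} It remains to describe the
supermodular measures of the symmetric classes, and we do this completely in the
plane. Write $\mu_0=\mu-\mu(\{0\})\delta_0$. We say that $\mu$ satisfies the
\emph{reverse Anderson inequality} if
\begin{equation}\label{eq:and}
\mu_0(A+v)+\mu_0(A-v)\ \ge\ 2\mu_0(A)
\end{equation}
for every symmetric convex body $A$ and every $v\in\R^n$.

\begin{thm}\label{t:plane}
Let $\C$ be a linear class of symmetric bodies in $\R^2$. A Radon measure is
supermodular over $\C$ if and only if it satisfies \eqref{eq:and}. In every
dimension $n\ge2$, condition \eqref{eq:and} is necessary for supermodularity over
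all symmetric convex bodies.
\end{thm}

Anderson's theorem \cite{And} states that
$\lambda_n((A+v)\cap D)\le\lambda_n(A\cap D)$ for symmetric convex sets $A$ and
$D$. Hence every even planar density with convex sublevel sets is supermodular
over symmetric bodies. Theorems~\ref{t:rigid} and~\ref{t:plane} together classify
the supermodular measures of \emph{every} linear class in the plane. For
$n\ge3$, we do not know whether \eqref{eq:and} is sufficient.

As in \cite{II}, one can also leave $A$ free and restrict only $B$ and $C$. By
\cite[Theorem 3.16]{II}, rigidity persists if one of them ranges over symmetric
zonoids and the other over zonoids containing the origin. When both are
symmetric, the answer is different.

\begin{thm}\label{t:convex}
For a Radon measure $\mu$ on $\R^n$, $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $\mu$ has a convex density;
\item \eqref{eq:sup} holds for every convex body $A$ and every symmetric,
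compact, convex set $B=C$;
\item \eqref{eq:sup} holds for every convex body $A$ and all symmetric zonoids
$B$ and $C$.
\end{enumerate}
\end{thm}

Finally, let $\mu^+(\partial K)$ denote the weighted surface area of $K$. It
equals $\int_{\partial K}\phi$ when $\mu$ has a continuous density $\phi$.
Conjecture 3.11 of \cite{II} asserts that, for $n\ge2$, only multiples of
$\lambda_n$ satisfy
\begin{equation}\label{eq:surf}
\mu^+(\partial(K+L))\ \ge\ \mu^+(\partial K)
\end{equation}
for every convex body $K$ and every compact, convex set $L$ containing the
origin. This is false in every dimension $n\geq 2$.

\begin{thm}\label{t:counter}
Let $n\ge2$ and let $\mu$ have a smooth density $\phi$ that is constant outside
$B_2^n$ and satisfies $|\nabla\phi|\le(n-1)\inf\phi$. Then \eqref{eq:surf} holds
for every convex body $K$ and every compact, convex set $L\ni0$.
\end{thm}

We take from \cite{II} the reduction of \eqref{eq:sup} to the sign of a mixed
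measure, and the idea of testing it on flat bodies and segments. Our main new
tool is a lower bound for mixed measures, Proposition~\ref{p:main}. It comes from
intersecting $A$ with the sublevel sets of the density. A decomposition of this
kind was used for radial weighted perimeters by Csat\'o and Giovagnoli \cite{CG}.

Section~\ref{s:mixed} proves this lower bound. Section~\ref{s:class} contains the
proofs of Theorems~\ref{t:rigid}, \ref{t:slab} and~\ref{t:plane}.
Section~\ref{s:weak} contains those of Theorems~\ref{t:convex}
and~\ref{t:counter}, followed by two open questions.

\section{An inequality for mixed measures}\label{s:mixed}

\subsection{The second variation}
Throughout, $n\ge2$. We refer to \cite{Sch} for support functions $h_K$, for
mixed volumes $V$ and their monotonicity under inclusion, and for approximation.
We call a body \emph{smooth} if its boundary is $C^\infty$ with positive Gauss
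curvature. Every compact, convex set is a Hausdorff limit of smooth bodies
containing it, and these can be taken symmetric if the set is symmetric. An
absolutely continuous Radon measure is continuous on compact, convex sets in the
Hausdorff metric. The outer unit normal is denoted by $\nu$, and boundary
integrals are taken with respect to Hausdorff measure.

Let $\mu$ have a smooth density $\phi$ and let $A,B,C$ be smooth bodies. The
\emph{mixed measure} of \cite{I} is
\[
\mu(A;B,C)=\frac{\partial^2}{\partial s\,\partial t}\,\mu(A+sB+tC)\Big|_{s=t=0}.
\]
The derivative in $t$ equals $\int_{\partial(A+sB)}h_C(\nu)\phi$. The map
$x\mapsto x+s\nabla h_B(\nu(x))$ sends $\partial A$ onto $\partial(A+sB)$ and
preserves normals. Its Jacobian is $1+sH_B+O(s^2)$, where
$H_B=\operatorname{tr}(D^2h_B(\nu)\,D\nu)\ge0$. This gives the formula of
\cite[Theorem 2.7]{I} in the form
\begin{equation}\label{eq:second}
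\mu(A;B,C)=\int_{\partial A}h_C(\nu)
\big(\ip{\nabla\phi}{\nabla h_B(\nu)}+\phi H_B\big).
\end{equation}
For $\phi=1$ this equals $n(n-1)V(A[n-2],B,C)$. As in
\cite[Proposition 3.5]{II}, the difference between the two sides of
\eqref{eq:sup} is
\begin{equation}\label{eq:loc}
\int_0^1\!\!\int_0^1\mu(A+sB+tC;B,C)\,ds\,dt .
\end{equation}
We shall also use that this difference telescopes: \eqref{eq:sup} for
$(A,B_1,C)$ and for $(A+B_1,B_2,C)$ implies \eqref{eq:sup} for $(A,B_1+B_2,C)$.

\subsection{A lower bound for quasi-convex densities}

\begin{prop}\label{p:main}
Let $\mu$ have a smooth density $\phi\ge0$ with convex sublevel sets. Let $A,B,C$
be smooth bodies, with $B$ and $C$ symmetric. Set $Y(p)=h_B(p)\nabla h_C(p)$ for
$p\ne0$, and $Y(0)=0$. Then
\[
\mu(A;B,C)\ \ge\ \int_{\partial A}\ip{Y(\nabla\phi)}{\nu}.
\]
\end{prop}

\begin{proof}
Write $p=\nabla\phi(x)$. At a point $x\in\partial A$ where $p$ and $\nu$ are not
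parallel, let $e(\theta)$ be the shorter great-circle arc from $\nu$ to $p/|p|$,
parametrized by arc length, and set
\[
\omega(x)=\int h_C(e)\,\ip{D^2h_B(e)e'}{e'}\,d\theta .
\]
Set $\omega(x)=0$ at all other points.

By Sard's theorem, almost every $t>0$ is a regular value of both $\phi$ and
$\phi|_{\partial A}$. For such $t$, the set $K=A\cap\{\phi\le t\}$ is either
empty or a convex body. In the second case, $\partial K$ consists of a part of
$\partial A$ and a part of $\{\phi=t\}$, which meet transversally along
$\Gamma_t=\partial A\cap\{\phi=t\}$. We compute
\[
n(n-1)V(K[n-2],B,C)=\frac{d}{ds}\Big|_{s=0}\int_{\partial(K+sB)}h_C(\nu)
\]
as in \eqref{eq:second}. The first part contributes
$\int_{\partial A\cap\{\phi\le t\}}h_C(\nu)H_B$. The contribution of the second
part is non-negative, because $K$ is convex. Over $\Gamma_t$, the boundary of
$K+sB$ consists of the points $x+s\nabla h_B(e(\theta))$. These have normal
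$e(\theta)$ and area element
\[
\big(s\ip{D^2h_B(e)e'}{e'}+O(s^2)\big)\,d\theta\,d\mathcal H^{n-2}(x),
\]
so $\Gamma_t$ contributes $\int_{\Gamma_t}\omega$. Since $K\subset A$, we have
$V(K[n-2],B,C)\le V(A[n-2],B,C)$. Therefore
\[
\int_{\partial A\cap\{\phi>t\}}h_C(\nu)H_B\ \ge\ \int_{\Gamma_t}\omega .
\]
This also holds when $K$ is empty. The tangential gradient of $\phi$ has length
$|\nu\wedge p|$. Integrating over $t>0$, and using the coarea formula and
\eqref{eq:second}, we obtain
\[
\mu(A;B,C)\ge\int_{\partial A}F,\qquad
F=h_C(\nu)\ip{\nabla h_B(\nu)}{p}+|\nu\wedge p|\,\omega .
\]

It remains to show that $F\ge\ip{Y(p)}{\nu}$ pointwise. By symmetry, $Y$ is odd
and $1$-homogeneous. So if $p=\kappa\nu$, both sides equal
$\kappa h_B(\nu)h_C(\nu)$. Otherwise, put
\[
\beta(r)=h_B(\nu+rp),\qquad \gamma(r)=h_C(\nu+rp),\qquad r\ge0 .
\]
Write $\nu+rp=\rho\,e(\theta)$ with $\rho>0$. Then
$d\theta=|\nu\wedge p|\rho^{-2}dr$, and by homogeneity
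\[
\gamma=\rho\,h_C(e),\qquad
\beta''=|\nu\wedge p|^2\rho^{-3}\ip{D^2h_B(e)e'}{e'} .
\]
Hence $|\nu\wedge p|\,\omega=\int_0^\infty\gamma\beta''\,dr$, and integration by
parts gives
\[
F=\gamma(0)\beta'(0)+\int_0^\infty\gamma\beta''\,dr
=\lim_{T\to\infty}\Big(\gamma(T)\beta'(T)-\int_0^T\beta'\gamma'\,dr\Big).
\]
The symmetry of $B$ and $C$ gives $|\beta'|\le h_B(p)$ and $|\gamma'|\le h_C(p)$,
so the last integral is at most $Th_B(p)h_C(p)$. Moreover,
\[
\gamma(T)=Th_C(p)+\ip{\nabla h_C(p)}{\nu}+o(1),\qquad
\beta'(T)=\ip{\nabla h_B(p+\nu/T)}{p}=h_B(p)+O(T^{-2}),
\]
where we used $D^2h_B(p)p=0$. Thus $F\ge h_B(p)\ip{\nabla h_C(p)}{\nu}$.
\end{proof}

\begin{cor}\label{c:ridge}
If, in addition, $\phi(x)=\psi(\ip{x}{\xi})$ with $\xi\neq0$, then
\[
\mu(A;B,C)\ \ge\ h_B(\xi)h_C(\xi)\int_A\psi''(\ip{x}{\xi})\,dx .
\]
\end{cor}

\begin{proof}
Here $Y(\nabla\phi)=\psi'(\ip{x}{\xi})Y(\xi)$ and
$\ip{Y(\xi)}{\xi}=h_B(\xi)h_C(\xi)$. Apply the divergence theorem.
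\end{proof}

\section{Supermodularity over linear classes}\label{s:class}

\subsection{Smoothing without translations}
Let $\overline\C$ be the closure of a linear class $\C$ among the non-empty
compact, convex sets. It is closed under Minkowski addition and under \emph{all}
linear maps. The rank-one maps show that it contains every symmetric segment,
and hence every symmetric zonoid.

Convolution is not available, so we average over linear maps instead. Let
$\eta_j$ be smooth probability densities on the space of $n\times n$ matrices,
whose compact supports consist of invertible matrices and shrink to the
identity. Define
\[
\mu_j(E)=\int\mu_0(g^{-1}E)\,\eta_j(g)\,dg .
\]

\begin{lem}\label{l:smooth}
Each $\mu_j$ has a locally integrable density that is smooth on
$\R^n\setminus\{0\}$, and $\int f\,d\mu_j\to\int f\,d\mu_0$ for every continuous,
compactly supported $f$. If $\mu$ is supermodular over $\C$, then $\mu_j$
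satisfies \eqref{eq:sup} for all $A,B,C\in\overline\C$ with
$0\in\operatorname{int}A$ and $0\in B\cap C$. This remains true if both the
hypothesis and the conclusion are restricted to $B=C$.
\end{lem}

\begin{proof}
For $x\ne0$, the map $g\mapsto gx$ is a linear surjection. So the image of
$\eta_j(g)\,dg$ has a density $k_j(x,y)$ that is smooth in $(x,y)$ and vanishes
unless $|y|/|x|$ lies in a fixed compact subset of $(0,\infty)$. The density of
$\mu_j$ is $\int k_j(x,\cdot)\,d\mu_0(x)$. The convergence follows from the
uniform continuity of $f$.

By linear invariance, $\mu_j+\mu(\{0\})\delta_0$ is supermodular over $\C$.
Approximate $A,B,C$ by members of $\C$. The four sets in \eqref{eq:sup} contain
the origin in their interiors, so their approximations eventually contain the
origin and the atoms cancel. Now pass to the limit, using that $\mu_j$ is
absolutely continuous.
\end{proof}

\subsection{One non-symmetric body forces rigidity}

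\begin{proof}[Proof of Theorem~\ref{t:rigid}]
The listed measures are supermodular, by \cite{FMMZ} and because $\delta_0$ gives
equality in \eqref{eq:sup} for sets containing the origin. Conversely, assume
\eqref{eq:sup} for $B=C$. Fix $j$ and let $\phi$ be the density of $\mu_j$. We
show that $\phi$ is constant.

\smallskip\noindent\emph{Step 1: non-symmetric segments.}
Choose $K\in\C$ and $\xi$ with $h_K(\xi)\ne h_K(-\xi)$. The pairs
$(\alpha,\beta)$ with $\alpha+\beta\geq 0$ such that
$[-\alpha v,\beta v]\in\overline\C$ for all $v$ form a convex cone. The maps
$x\mapsto\pm\ip{x}{\xi}v$ show that this cone contains $(h_K(-\xi),h_K(\xi))$ and
$(h_K(\xi),h_K(-\xi))$. These two pairs are linearly independent, and their sum
is a positive multiple of $(1,1)$. So there is $\tau>1$ such that
\[
[-\alpha v,\beta v]\in\overline\C\quad\text{whenever }v\in\R^n,\
\alpha,\beta>0,\ \tau^{-1}\le\beta/\alpha\le\tau .
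\]

\noindent\emph{Step 2: cylinders.}
Let $u\in\s^{n-1}$. Call $P\in\overline\C$ \emph{admissible} if $P\subset
u^\perp$ and $P$ is a neighborhood of $0$ in $u^\perp$. An example is the disk
$D_u=B_2^n\cap u^\perp$. The function $w_P(s)=\int_P\phi(y+su)\,dy$ is smooth for
$s\ne0$. For $s>0$, put
\[
\sigma_P(s)=w_P'(s)-w_P'(-s),\qquad \rho_P(s)=w_P'(s)+w_P'(-s).
\]
Apply Lemma~\ref{l:smooth} with $A=P+[-su,su]$ and $B=C=t[-\alpha u,\beta u]$.
Since $\mu_j(A+B)=\int_{-s-\alpha t}^{s+\beta t}w_P$, letting $t\to0$ gives
$\beta^2w_P'(s)-\alpha^2w_P'(-s)\ge0$. The choices $\beta/\alpha=\tau^{\pm1}$
yield
\begin{equation}\label{eq:rho}
|\rho_P(s)|\ \le\ \frac{\tau^2+1}{\tau^2-1}\,\sigma_P(s).
\end{equation}
In particular, $\sigma_P\ge0$.

\smallskip\noindent\emph{Step 3: control at the origin.}
We claim that $\liminf_{s\to0^+}\sigma_{D_u}(s)=0$ for almost every $u$. Let
$\bar\phi(r)$ be the mean of $\phi$ on $r\s^{n-1}$. Taking $P=\varepsilon D_u$
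and $\varepsilon\to0$ in $\sigma_P\ge0$ gives
$\partial_u\phi(su)-\partial_u\phi(-su)\ge0$. Averaging over $u$, we get
$\bar\phi'\ge0$. As $\bar\phi\ge0$, the function $\bar\phi'$ is integrable on
$(0,2)$.

The mean of $w_{D_u}(\pm s)$ over $u\in\s^{n-1}$ is
\[
W(s)=c_n\int_0^1\bar\phi\big(\sqrt{q^2+s^2}\,\big)\,q^{n-2}\,dq ,
\]
so the mean of $\sigma_{D_u}(s)$ is $2W'(s)$. For fixed $r>0$, the set of $q>0$
with $q<r<\sqrt{q^2+s^2}$ has length at most $\min(s,s^2/r)$. Hence, for $s<1$,
\[
0\le W(s)-W(0)\le c_n\int_0^2\bar\phi'(r)\min(s,s^2/r)\,dr=o(s)
\]
by dominated convergence. The mean value theorem gives $s_k\to0$ with
$W'(s_k)\to0$. The claim follows from Fatou's lemma.

\smallskip\noindent\emph{Step 4: the gradient vanishes.}
Fix $u$ as in the claim and an admissible $P$, and write $D=D_u$. The function
$\mathbf 1_P-\mathbf 1_D$ vanishes near the origin of $u^\perp$. So, as $s\to0$,
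\[
\sigma_P(s)-\sigma_D(s)\to0,\qquad
\rho_P(s)-\rho_D(s)\to2\int_{u^\perp}(\mathbf 1_P-\mathbf 1_D)\,\partial_u\phi .
\]
Along a sequence on which $\sigma_D\to0$, we get $\sigma_P\to0$, and then
$\rho_P\to0$ and $\rho_D\to0$ by \eqref{eq:rho}. Thus the last integral vanishes
for every admissible $P$.

Given $y\in u^\perp\setminus\{0\}$, choose a basis $y_1,\dots,y_{n-1}$ of
$u^\perp$ with sum $y$. By Step 1, $P=\sum_i[-y_i,\beta_iy_i]$ is admissible for
$\beta_i\in[1,\tau]$. Taking the alternating sum over
$\beta_i\in\{1,1+\varepsilon\}$ shows that $\partial_u\phi$ has integral zero
over $y+\varepsilon\sum_i[0,y_i]$. Therefore $\partial_u\phi(y)=0$.

By continuity, this holds for all $u$ and all non-zero $y\perp u$. So $\phi$ is
constant on every sphere centered at the origin. The same argument applies to
$\phi\circ g$ for every invertible $g$. Any two linearly independent vectors lie
on the boundary of a common centered ellipsoid, so $\phi$ is constant.

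\smallskip
Letting $j\to\infty$, we obtain $\mu=a\lambda_n+b\delta_0$. If some $K\in\C$
omits the origin, take $A=\varepsilon K$ and $B=C=-\varepsilon K$. Then
\eqref{eq:sup} gives $b+O(\varepsilon^n)\ge2b$, so $b=0$.
\end{proof}

\subsection{Supermodular measures over symmetric bodies}

\begin{proof}[Proof of Theorem~\ref{t:slab}]
Inequality \eqref{eq:sup} is linear in $\mu$. So it suffices to treat
$\phi=\mathbf 1_{\{|\ip{x}{\xi}|>1\}}$. By approximation and scaling, we may
instead take $\phi=\psi(\ip{x}{\xi})$, where $|\xi|=1$ and $\psi\ge0$ is smooth,
even and non-decreasing on $[0,\infty)$. We may also assume that $A,B,C$ are
smooth.

By Brunn's theorem, the function
$\Lambda(s)=\lambda_{n-1}(A\cap\{\ip{x}{\xi}=s\})$ is even and non-increasing on
$[0,\infty)$. So for $0<r<\Lambda(0)$, the set $\{\Lambda>r\}$ is an interval
with endpoints $\pm s_r$, and
\[
\int_A\psi''(\ip{x}{\xi})\,dx=\int_0^{\Lambda(0)}2\psi'(s_r)\,dr\ \ge\ 0 .
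\]
Corollary~\ref{c:ridge} gives $\mu(A;B,C)\ge0$ for all smooth symmetric bodies,
and \eqref{eq:sup} follows from \eqref{eq:loc}. Finally,
$dm=|\xi|^{-n-p}d\xi$ produces a positive multiple of $|x|^p$.
\end{proof}

\subsection{The reverse Anderson inequality and the planar case}
In the next two lemmas, $\mu$ has an even, locally integrable density $\phi\ge0$
that is smooth away from the origin. We consider the linearly invariant
condition
\begin{equation}\label{eq:L}
\int_{\partial A}\partial_v\phi\,\ip{v}{\nu}\ \ge\ 0
\quad\text{for all symmetric convex bodies $A$ and all }v\in\R^n .
\end{equation}
Take $v=e_n$ and write $A=\{(y,z):y\in P,\ -f(-y)\le z\le f(y)\}$, with $f$
concave. The integral in \eqref{eq:L} is then
$2\int_P\partial_z\phi(y,f(y))\,dy$. This is the second derivative at $t=0^+$ of
both $\mu(A+tv)$ and $\mu(A+t[-v,v])$.

\begin{lem}\label{l:and}
Conditions \eqref{eq:and} and \eqref{eq:L} are equivalent.
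\end{lem}

\begin{proof}
Under \eqref{eq:and}, the even function $t\mapsto\mu(A+tv)$ has a minimum at $0$,
which gives \eqref{eq:L}. Conversely, assume \eqref{eq:L}. Take $v=e_n$ and let
$d(y)=f(y)+f(-y)$, an even concave function on $P$. The function
$t\mapsto\mu(A+te_n)$ is locally absolutely continuous, and for almost every
$t>0$ its derivative is
\[
\int_P\big[\phi(y,f(y)+t)-\phi(y,-f(-y)+t)\big]\,dy .
\]
On the symmetric set $\{d\ge2t\}$, evenness allows us to replace the second term
by $\phi(y,f(y)-t)$. The derivative therefore equals
\[
\int_P\int_{\max(-t,\,t-d(y))}^{t}\partial_z\phi(y,f(y)+s)\,ds\,dy
=\int_{-t}^t\int_{\{d\ge t-s\}}\partial_z\phi(y,f(y)+s)\,dy\,ds .
\]
Fubini's theorem applies here, because for $t\ne f(0)$ the points $(y,f(y)+s)$
involved stay away from the origin. If $\{d\ge t-s\}$ has positive measure and
$s>-t$, then $d+2s>0$ on this set, and so
\[
\{(y,z):\ d(y)\ge t-s,\ -f(-y)-s\le z\le f(y)+s\}
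\]
is a symmetric convex body. By \eqref{eq:L}, the inner integral on the right is
non-negative. Hence $\mu(A-v)=\mu(A+v)\ge\mu(A)$.
\end{proof}

\begin{lem}\label{l:peel}
If $n=2$ and \eqref{eq:L} holds, then $\mu$ is supermodular over symmetric convex
bodies.
\end{lem}

\begin{proof}
Symmetric polygons are sums of symmetric segments. By continuity and
telescoping, we may assume that $A$ is a polygon, $B=[-v,v]$ and $C=[-w,w]$, with
$v,w$ linearly independent. Choose coordinates with $v=e_1$ and $w=e_2$.

For $s,t>0$, let $K=A+sB+tC$. Then $\partial_t\mu(K)$ is twice the integral of
$\phi\,dx_1$ over the upper boundary of $K$. That boundary consists of a left
arc, a horizontal edge and a right arc $\gamma$. The arc $\gamma$ runs from a
highest point $T$ of $K$ to a rightmost point $R$. As $s$ increases, the two arcs
move with velocities $-e_1$ and $e_1$. So $\frac12\partial_s\partial_t\mu(K)$ is
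the sum of
\begin{equation}\label{eq:arc}
\phi(T)+\int_\gamma\partial_1\phi\,dx_1
\end{equation}
and the corresponding term for the left arc. The two terms are exchanged by the
reflection $x_1\mapsto-x_1$, so it suffices to show that \eqref{eq:arc} is
non-negative.

We prove a more general statement. Let $\gamma\subset\partial K$ be an arc
between two vertices $T$ and $R$, with $\gamma\cap(-\gamma)=\emptyset$. Call a
basis $v,w$ \emph{adapted} to $\gamma$ if the cone
$N=\{\xi:\ip{\xi}{v}\ge0,\ \ip{\xi}{w}\ge0\}$ contains the normals of all edges
of $\gamma$, and each non-zero vector of $N$ is an outer normal of $K$ at some
point of $\gamma$. For a symmetric matrix $M$ with $\det M\le0$, set
\[
I(\gamma,M)=\sqrt{-\det M}\,\big(\phi(T)+\phi(R)\big)
+\int_\gamma\ip{\nabla\phi}{M\nu}.
\]
We claim that $I(\gamma,M)\ge0$ whenever $M=\frac12(vw^{\top}+wv^{\top})$ for an
adapted basis.

A linear change of coordinates multiplies $I$ by a positive constant, so we may
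take $v=e_1$ and $w=e_2$. Label the endpoints so that $T$ is a highest point of
$K$ and $R$ is a rightmost point. Then
\[
\int_\gamma\ip{\nabla\phi}{M\nu}
=\frac12\int_\gamma(\partial_1\phi\,dx_1-\partial_2\phi\,dx_2),\qquad
\int_\gamma d\phi=\phi(R)-\phi(T),
\]
so $I(\gamma,M)$ equals \eqref{eq:arc}.

We use induction on the number of edges of $\gamma$. If there are none, then
$I=\phi(T)\ge0$. If an edge is parallel to $v$, it is the first edge. Deleting it
leaves \eqref{eq:arc} unchanged and keeps the basis adapted, so the induction
hypothesis applies. By symmetry, the same holds for an edge parallel to $w$.

We may therefore assume that all edge normals $\nu^i$ of $\gamma$ have positive
coordinates. Let $u=T+R\ne0$. Since $-T$ and $-R$ belong to $K$, we have
$u_1,u_2\ge0$. The boundary of the symmetric body
$\operatorname{conv}(\gamma\cup-\gamma)$ consists of $\gamma$, $-\gamma$ and two
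segments parallel to $u$. So \eqref{eq:L} gives
$\int_\gamma\ip{\nabla\phi}{uu^{\top}\nu}\ge0$. Put
\[
\kappa=\min_i\frac{\nu^i_1\nu^i_2}{\ip{u}{\nu^i}^2}>0,\qquad
M'=M-\kappa\,uu^{\top}.
\]
Since $\ip{u}{\nu^i}^2\ge4u_1u_2\nu_1^i\nu_2^i$, we have
\[
0\le\tfrac14-\kappa u_1u_2=-\det M'\le-\det M .
\]
Hence $I(\gamma,M)\ge I(\gamma,M')$. Moreover, $\ip{M'\nu^i}{\nu^i}\ge0$ for all
$i$, with equality for at least one $i$.

If $\det M'=0$, then $M'$ is negative semi-definite, because its diagonal entries
are non-positive. So $M'\nu^i=0$ for all $i$, and $I(\gamma,M')=0$. If
$\det M'<0$, then $\ip{M'\xi}{\xi}=\ip{\xi}{v'}\ip{\xi}{w'}$ for some basis
$v',w'$. As $\ip{M'\xi}{\xi}\le\xi_1\xi_2$, we can choose the signs so that the
cone $N'$ of this basis lies in $N$. Then $N'$ contains every $\nu^i$, so $v',w'$
is adapted to $\gamma$. One of the $\nu^i$ lies on the boundary of $N'$, so one
edge is parallel to $v'$ or to $w'$. This case was treated above, and gives
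$I(\gamma,M')\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Both properties depend only on the even part of $\mu_0$, so we may assume that
$\mu=\mu_0$ is even. Then each $\mu_j$ is even.

Suppose that $\mu$ is supermodular over $\C$, where either $n=2$ or $\C$ is the
class of all symmetric bodies. In both cases $\overline\C$ contains all
symmetric, compact, convex sets. Lemma~\ref{l:smooth} with $B=C=t[-v,v]$ and
$t\to0$ shows that $\mu_j$ satisfies \eqref{eq:L}. By Lemma~\ref{l:and}, it
satisfies \eqref{eq:and}.

Conversely, suppose that $n=2$ and that $\mu$ satisfies \eqref{eq:and}. By linear
invariance, so does $\mu_j$. By Lemmas~\ref{l:and} and~\ref{l:peel}, $\mu_j$ is
supermodular over symmetric bodies.

In both directions it remains to let $j\to\infty$. Dilate the symmetric bodies
involved by $1+\varepsilon$. For all but countably many $\varepsilon>0$, the sets
in the resulting inequality have $\mu$-null boundaries, so the inequality passes
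from $\mu_j$ to $\mu$. Then let $\varepsilon\downarrow0$ and use continuity from
above.
\end{proof}

\section{Restricting the summands}\label{s:weak}

\subsection{Symmetric summands characterize convex densities}
We begin with the planar case, where a convex function can be replaced by a sum
of functions $\ell_+=\max(\ell,0)$ with $\ell$ affine.

\begin{lem}\label{l:chords}
Let $\mu$ have a smooth convex density $\phi\ge0$ on $\R^2$. Then \eqref{eq:sup}
holds for all compact, convex sets $A,B,C$ with $B$ and $C$ symmetric.
\end{lem}

\begin{proof}
By approximation and \eqref{eq:loc}, it suffices to show that $\mu(A;B,C)\ge0$
for smooth bodies. For a smooth or piecewise affine function $f$ on $A$, let
$J(f)$ be the right-hand side of \eqref{eq:second} with $f$ in place of $\phi$.
Corollary~\ref{c:ridge}, applied to smooth convex approximations of $s\mapsto
s_+$, gives $J(\ell_+)\ge0$ for every affine $\ell$. Since $J(1)>0$, there is a
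point $z$ such that $J(\ell)=J(1)\ell(z)$ for all affine $\ell$. We have $z\in A$,
because $J(\ell)\ge0$ whenever $\ell>0$ on $A$.

For distinct $x,x',x''\in\partial A$, let $\ell_{x,x',x''}$ be the affine function
that agrees with $\phi$ at these points. It extends continuously to
$(\partial A)^3$. Indeed, one replaces the values at nearby nodes by divided
differences, and the limiting linear systems are non-singular because
$\partial A$ has positive curvature.

The convex function $\chi=\phi-\ell_{x,x,x''}$ vanishes at $x$ together with its
tangential derivative. If $x''\ne x$, then
\[
0=\chi(x'')\ge\partial_\nu\chi(x)\,\ip{\nu(x)}{x''-x},\qquad
\ip{\nu(x)}{x''-x}<0 .
\]
So $\partial_\nu\chi(x)\ge0$. By continuity, this also holds for $x''=x$.

Now take $k$ equally spaced nodes on $\partial A$. On the polygon they span, let
$f_k$ be the largest convex function that agrees with $\phi$ at the nodes. It is
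affine on each triangle of some triangulation of the polygon by non-crossing
diagonals. Extend it to $A$ by using, beyond each side of the polygon, the affine
function of the adjacent triangle. At a point $y$ of the arc between consecutive
nodes $x$ and $x'$, we have $f_k=\ell_{x,x',x''}$ for some node $x''$. This affine
function is within $o(1)$ of $\ell_{y,y,x''}$, uniformly as $k\to\infty$. Thus,
uniformly on $\partial A$ away from the nodes, $\phi-f_k$ and its tangential
derivative tend to $0$, and $\partial_\nu(\phi-f_k)\ge-o(1)$. The normal component
of $\nabla h_B(\nu)$ is $h_B(\nu)>0$, so
\[
J(\phi)\ge J(f_k)-o(1).
\]

The diagonals cut $A$ into cells whose adjacency graph is a tree. Let $\ell_0$ be
the affine function of a cell containing $z$. When we cross a diagonal $e$ away
from that cell, $f_k$ changes by an affine function $\ell_e$ that vanishes on $e$.
By convexity, $\ell_e$ is non-negative beyond $e$. Therefore
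$f_k=\ell_0+\sum_e(\ell_e)_+$ on $A$, and
\[
J(f_k)\ge J(\ell_0)=J(1)f_k(z).
\]
Finally, $f_k\ge\phi\ge0$ on the polygon, and the gradients of the $f_k$ are
uniformly bounded. Hence $f_k(z)\ge-o(1)$, and $J(\phi)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
Assume (2) or (3). Since $A$ can be translated, the assumption passes to the
convolution of $\mu$ with any mollifier. Let $\phi$ be the resulting smooth
density. Take $A=x+\varepsilon D_u+[-su,su]$ and $B=C=[-tu,tu]$. Let $t\to0$ and
then $\varepsilon\to0$, as in Section~\ref{s:class}. This gives
$\partial_u\phi(x+su)\ge\partial_u\phi(x-su)$, so $\phi$ is convex. Non-negative
convex functions with locally bounded integrals are locally uniformly bounded.
So a subsequence of the mollified densities converges locally uniformly to a
convex density of $\mu$.

Now assume (1). By mollification, we may assume that the density $\phi$ is smooth.

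To prove (2), we may also assume that $A$ and $B=C$ are smooth. The vector field
in Proposition~\ref{p:main} is then $Y=\nabla G$, where $G=h_B^2/2$ is convex and
$C^1$. For every smooth convex function $\widetilde G$,
\[
\int_{\partial A}\ip{\nabla\widetilde G(\nabla\phi)}{\nu}
=\int_A\operatorname{tr}\big(D^2\widetilde G(\nabla\phi)\,D^2\phi\big)\ \ge\ 0 .
\]
Letting $\widetilde G$ run through mollifications of $G$, we get
$\mu(A;B,B)\ge0$. Then (2) follows from \eqref{eq:loc}.

To prove (3), continuity and telescoping reduce us to the case where $B$ and $C$
are symmetric segments. They lie in a two-dimensional subspace $E$, so adding
them commutes with taking sections parallel to $E$. Apply Lemma~\ref{l:chords} in
each plane $E+y$ that meets $A$, and integrate over $y\in E^\perp$.
\end{proof}

\subsection{Weighted surface area}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
The functional $K\mapsto\int_{\partial K}\phi$ is continuous on convex bodies. So
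we may assume that $K$ and $L\ni0$ are smooth. We have
\[
\frac{d}{dt}\mu^+(\partial(K+tL))=\mu(K+tL;B_2^n,L).
\]
It therefore suffices to show that $\mu(K;B_2^n,L)\ge0$ for every smooth $K$.
Since $h_L\ge0$, formula \eqref{eq:second} gives
\[
\mu(K;B_2^n,L)\ge(\inf\phi)\,n(n-1)V(K[n-2],B_2^n,L)
-(\sup|\nabla\phi|)\int_{\partial K\cap\operatorname{int}B_2^n}h_L(\nu).
\]
If the domain of the last integral is non-empty, it is part of the boundary of
the convex body $K\cap B_2^n$. By the monotonicity of mixed volumes,
\[
\int_{\partial K\cap\operatorname{int}B_2^n}h_L(\nu)
\le nV\big((K\cap B_2^n)[n-1],L\big)\le nV(K[n-2],B_2^n,L).
\]
The assumption on $\nabla\phi$ completes the proof.
\end{proof}

In particular, if $\chi$ is any non-zero smooth function supported in $B_2^n$ and
$\varepsilon>0$ is small, then the density $1+\varepsilon\chi$ is a
counterexample to \cite[Conjecture 3.11]{II}.

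\subsection{Open questions: higher dimensions}
Two of our results are complete only in the plane.

\begin{ques}
For $n\ge3$, does \eqref{eq:and} imply supermodularity over symmetric convex
bodies?
\end{ques}

\begin{ques}
For $n\ge3$, does a convex density satisfy \eqref{eq:sup} for every convex body
$A$ and all symmetric convex bodies $B$ and $C$?
\end{ques}

By Theorem~\ref{t:convex}, the answer to the second question is positive if $B=C$,
or if $B$ and $C$ are zonoids. By Corollary~\ref{c:ridge}, it is also positive if
the density is a mixture of non-negative convex functions of one linear form, such
as $|x|^p$ with $p\ge1$. For $p=2$, this shows in every dimension that the
coefficient of $st$ in $\int_{A+sB+tC}|x|^2dx$ is non-negative when $B$ and $C$ are
symmetric. It does not decide whether Alesker's planar theorem on \emph{all}
coefficients extends to $n\ge3$.

\begin{thebibliography}{9}

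\bibitem{Ale} S. Alesker, \emph{Continuous rotation invariant valuations on convex
sets}, Ann. of Math. (2) 149 (1999), 977--1005.

\bibitem{And} T. W. Anderson, \emph{The integral of a symmetric unimodal function
over a symmetric convex set and some probability inequalities}, Proc. Amer. Math.
Soc. 6 (1955), 170--176.

\bibitem{CG} G. Csat\'o and D. Giovagnoli, \emph{Continuity and monotonicity of
weighted perimeters of convex bodies}, arXiv:2610.11677.

\bibitem{I} M. Fradelizi, D. Langharst, M. Madiman and A. Zvavitch, \emph{Weighted
Brunn-Minkowski theory I: On weighted surface area measures}, arXiv:2212.13522.

\bibitem{II} M. Fradelizi, D. Langharst, M. Madiman and A. Zvavitch,
\emph{Weighted Brunn-Minkowski theory II: Inequalities for mixed measures and
applications}, arXiv:2402.10314.

\bibitem{FMMZ} M. Fradelizi, M. Madiman, A. Marsiglietti and A. Zvavitch,
\emph{The convexification effect of Minkowski summation}, EMS Surv. Math. Sci. 5
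(2018), 1--64.

\bibitem{LZ} M. Lafi and A. Zvavitch, \emph{Geometric large-deviation-type
principles for mixed measures}, arXiv:2602.18927.

\bibitem{SS} G. Saracco and G. Stefani, \emph{On the monotonicity of weighted
perimeters of convex bodies}, arXiv:2306.07770.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory},
second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
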